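# Uniqueness of roots of 3-manifolds by uncrossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hog-Angeloni and Matveev proved that compressing a compact orientable 3-manifold along essential spheres, discs and spanning annuli always leads to the same result, up to 3-spheres and balls. We give a short proof. Instead of simplifying the intersection of two surfaces inside the manifold, we change the manifold along the intersection, in a way that affects neither compression. The uniqueness proof needs no innermost curves and no complexity function, and never has to check that a surface is essential.

## 1. Introduction

We work in the PL category. All 3-manifolds are compact and orientable, but may be disconnected. Surfaces in them are properly embedded.

An annulus in $M$ is *spanning* if its boundary circles lie on different components of $\partial M$. A *system* in $M$ is a finite disjoint union of spheres, discs and spanning annuli.

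For a system $F$, let $M|F$ be $M$ cut along $F$. The *compression* $M_F$ is obtained from $M|F$ by gluing a 3-ball, called a *cap*, to each of the two copies of each component $P$ of $F$. The gluing map is an embedding of $P$ in the boundary of the ball, and such an embedding is unique up to homeomorphism of the ball. The cap of an annulus is a plate $D^2\times I$, and the cap of a disc does not change the manifold. So for connected $F$ these are the $S$-, $D$- and $A$-moves of [4].

The *essential* surfaces are the spheres that bound no ball, the discs whose boundary bounds no disc in $\partial M$, and the incompressible spanning annuli. A manifold is *reduced* if it contains no essential surface. A *root* of $M$ is a reduced manifold obtained from $M$ by successive compressions along essential surfaces.

**Theorem** (Hog-Angeloni and Matveev [4]). *Every compact orientable 3-manifold has a root. The root is unique up to homeomorphism and removal of components that are 3-spheres or balls.*

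### Previous proofs

For spheres alone, the result is due to Kneser [6] and Milnor [9]. For discs in irreducible manifolds, it follows from Bonahon's characteristic compression body [3]. The uniqueness proof in [4] has three parts.

1. Any two essential surfaces are joined by a chain of essential surfaces in which consecutive terms are disjoint. This is a cut-and-paste induction with eight cases and subcases, and it excludes $T^2\times I$.
2. A four-step lemma compares the roots of $M$ and $M_F$ when $F$ may be inessential.
3. A minimal counterexample is ruled out, using a complexity built from Kneser's finiteness theorem.

The published paper [5] and the survey [8] organize this scheme as a version of Newman's lemma [10], and it remains in use (see, for example, [11]). Kuperberg's earlier proof of a related theorem on virtual links [7] has the same structure. I know of no earlier proof of the Theorem that departs from this scheme.

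### What is new

Write $M\to N$ if $N\cong M_F$ for some system $F$, *essential or not*. We prove that this relation has an exact one-step diamond property:

> If $M\to M_1$ and $M\to M_2$, then $M_1\to N$ and $M_2\to N$ for some $N$.

The new tool is the uncrossing operation of Lemma 1.

For spheres, the whole argument is as follows. Let $F$ and $G$ be transverse sphere systems with $M_F$ and $M_G$ irreducible. Perform Dehn surgery on the link $F\cap G$, with the framing given by the surfaces. In the new manifold $M'$, the pieces of $F$ and $G$ close up to *disjoint* sphere systems $F'$ and $G'$, with $M'_{F'}\cong M_F$ and $M'_{G'}\cong M_G$. Hence $M'_{F'\cup G'}$ is both $M_F$ plus 3-spheres and $M_G$ plus 3-spheres.

Three ideas are borrowed. Proving confluence through the diamond property of simultaneous moves is the method of Tait and Martin-Löf in the $\lambda$-calculus [2, §3.2]. The regular neighbourhood in Lemma 2 appears in [7] and, for a single arc, in [4]. The short existence argument is that of [4].

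Beyond elementary PL topology we use two classical theorems, both also needed in [4].

- **Alexander [1].** Every 2-sphere in $S^3$ bounds a ball.
- **Kneser [6].** No compact 3-manifold admits an infinite sequence of compressions along essential spheres.

Kneser's theorem is used only for existence. Uniqueness of prime decompositions is not assumed.

## 2. The diamond property

The boundary of $M_F$ is obtained from $\partial M$ by surgery along $\partial F$, which never merges two components. So a system disjoint from $F$ is still a system in $M_F$. Therefore

$$M_F\to M_{F^+}\quad\text{whenever $F$ is a union of components of a system $F^+$.}\tag{1}$$

**Lemma 1 (uncrossing).** *Let $F$ and $G$ be transverse systems in $M$. Let $e$ be a component of $F\cap G$ that is either a circle or an arc with both ends on one component of $\partial M$. Then there is a manifold $M'$ with transverse systems $F'$ and $G'$ such that*

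$$F'\cap G'=(F\cap G)\setminus e,\qquad M'_{F'}\cong M_F,\qquad M'_{G'}\cong M_G .$$

*Proof.* Let $D\subset\mathbb C$ be the unit disc. Since $F$ and $G$ are two-sided, $e$ has a tubular neighbourhood $T=e\times D$ with

$$F\cap T=e\times[-1,1],\qquad G\cap T=e\times[-i,i].$$

Let $M^\circ$ be the closure of $M\setminus T$, and put $F^\circ=F\cap M^\circ$ and $G^\circ=G\cap M^\circ$. The constructions below are symmetric in $F$ and $G$, so we check the claims only for $F$.

Let $P$ be the component of $F$ containing $e$. The manifold $M^\circ|F^\circ$ is $M|F$ with a shallow groove dug along each of the two copies of $e$. We may therefore identify it with $M|F$, so that the floor of each groove becomes the strip $e\times[-1,1]$ in a copy of $P$.

*If $e$ is an arc,* take $(M',F',G')=(M^\circ,F^\circ,G^\circ)$. Different circles of $\partial P$ lie on different components of $\partial M$, so both ends of $e$ lie on the same circle. Removing the strip therefore splits $P$ into a disc and a smaller copy of $P$. Drilling out $e$ merges no boundary components, so $F'$ is a system. Capping the disc changes nothing, and the smaller copy of $P$ is isotopic to $P$ in $\partial(M|F)$. Hence $M'_{F'}\cong M_F$.

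*If $e$ is a circle,* let $\Delta$ be an abstract disc with boundary $e$. Glue along $e\times\partial D$ to form

$$M'=M^\circ\cup(\Delta\times\partial D),\qquad F'=F^\circ\cup(\Delta\times\{\pm1\}),\qquad G'=G^\circ\cup(\Delta\times\{\pm i\}).$$

The circle $e$ separates the planar surface $P$. So $P$ is replaced by two planar surfaces $P_1$ and $P_2$, which share out the circles of $\partial P$. Since $\partial M'=\partial M$, the surface $F'$ is a system.

Cutting along $F'$ splits the new solid torus into two 2-handles. Thus $M'|F'$ is $M|F$ with a 2-handle attached along each copy of $e$. Each handle, together with the caps of $P_1$ and $P_2$ that meet its two end discs, forms a ball. This ball is attached to $M|F$ exactly along a copy of $P$, so it is a cap of $P$. Hence $M'_{F'}\cong M_F$. ∎

**Lemma 2 (diamond).** *For any two systems $F$ and $G$ in $M$, there is a manifold $N$ with $M_F\to N$ and $M_G\to N$.*

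*Proof.* Make $F$ and $G$ transverse by an isotopy. The conclusion involves only $M_F$ and $M_G$. So by Lemma 1 we may assume that every component of $F\cap G$ is an arc joining different components of $\partial M$.

Let $K$ be the union of those components of $F$ and of $G$ that contain such arcs. They are spanning annuli, and the arcs cut them into rectangles. Two annuli that meet join the same two components of $\partial M$. So each component of $K$ meets exactly two components of $\partial M$, which we call its bottom and top.

Direct all the arcs and rectangles from bottom to top, and thicken them to tubes and slabs. This gives a regular neighbourhood $W=\Sigma\times I$ of $K$ with

$$W\cap\partial M=\Sigma\times\partial I,\qquad F\cap W=\alpha\times I,\qquad G\cap W=\beta\times I .$$

Here $\Sigma$ is a compact orientable surface, possibly empty, and each of $\alpha$ and $\beta$ is a family of disjoint circles in its interior. For every circle $c\subset\Sigma$, the annulus $c\times I$ is spanning.

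Enlarge $\alpha$ to a family $\alpha^+$ of disjoint interior circles that cuts $\Sigma$ into planar pieces. Enlarge $\beta$ to $\beta^+$ in the same way. By adding small trivial circles, arrange that both families give the same number $n$ of pieces. Put

$$E=(\partial\Sigma\times I)\cup\big((F\cup G)\setminus W\big),\qquad F^+=E\cup(\alpha^+\times I),\qquad G^+=E\cup(\beta^+\times I).$$

Then $F^+$ and $G^+$ are systems containing $F$ and $G$ respectively. Both contain the frontier of $W$, and they agree outside $W$. Compression along either one turns $W$ into $n$ copies of $S^2\times I$. Hence $M_{F^+}\cong M_{G^+}$, and by (1) this manifold serves as $N$. ∎

## 3. Compressing a reduced manifold

Let $\widehat X$ denote $X$ with a ball glued to each boundary sphere.

**Lemma 3.** *If $\widehat X$ is reduced and $X\to Y$, then $\widehat Y$ is homeomorphic to the disjoint union of $\widehat X$ and some 3-spheres. In particular, $\widehat Y$ is reduced.*

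*Proof.* Let $Y=X_F$. We first show that every circle $c$ of $\partial F$ bounds a disc in $\partial X$. This is clear if $c$ lies on a boundary sphere. Otherwise, since $\widehat X$ is reduced, it suffices to find a proper disc in $\widehat X$ bounded by $c$. Let $P$ be the component of $F$ containing $c$. If $P$ is a disc, use $P$. If $P$ is an annulus ending on a boundary sphere, close it off in the added ball. Any other $P$ is a spanning annulus of $\widehat X$. It is therefore compressible, and surgery along a compressing disc gives the required disc.

Now attach a 2-handle to $X$ along each circle of $\partial F$, and call the result $Z$. Attaching a 2-handle along a circle that bounds a disc in the boundary amounts to deleting an open ball from the interior. The remaining circles still bound discs in the new boundary. Hence $\widehat Z\cong\widehat X$.

The cores of the handles close $F$ up to a system $S$ of spheres in $Z$. Cutting along $S$ halves each handle, and each cap of $S$ together with its adjacent half-handles is a cap of $F$. So $Z_S\cong X_F$.

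Thus $\widehat Y$ is obtained from the reduced manifold $\widehat Z$ by compressing along spheres. Do this one sphere at a time. Each sphere bounds a ball, so its compression only adds a copy of $S^3$. By Alexander's theorem, the manifold stays reduced. ∎

## 4. Proof of the Theorem

**Existence.** The boundary circles of an incompressible spanning annulus are nontrivial in $\partial M$, since a disc in $\partial M$ bounded by one of them could be pushed inwards to a compressing disc. So compression along an essential disc or annulus surgers $\partial M$ along nontrivial circles.

Each such surgery either lowers the genus of a boundary component or splits that genus into two positive summands. In both cases, the sum of the squared genera of the boundary components decreases. Compression along a sphere leaves the boundary unchanged.

An infinite sequence of essential compressions would therefore eventually use only spheres, contrary to Kneser's theorem. So compressing for as long as possible produces a root.

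**Uniqueness.** Let $R$ be reduced, and suppose a component of $R$ has a boundary sphere. A parallel sphere bounds a ball, which cannot be the collar between the two spheres. So that component is itself a ball. Hence $\widehat R$ is just $R$ with its ball components replaced by 3-spheres, and $\widehat R$ is reduced.

Let $R$ and $R'$ be roots of $M$. Take the chains

$$M\to\cdots\to R\qquad\text{and}\qquad M\to\cdots\to R'$$

as the top and left sides of a rectangular grid, and fill in its squares one at a time by Lemma 2. The opposite corner is a manifold $N$ with

$$R\to\cdots\to N\qquad\text{and}\qquad R'\to\cdots\to N .$$

Apply Lemma 3 along these two chains. It shows that $\widehat R$, $\widehat N$ and $\widehat{R'}$ become homeomorphic when their 3-sphere components are removed. Therefore $R$ and $R'$ become homeomorphic when their 3-sphere and ball components are removed. ∎

## 5. Remarks

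**Arbitrary compressions.** The uniqueness proof never used that the compressions in the two chains were essential. So every reduced manifold reached from $M$ by compressions along arbitrary systems is the root of $M$, up to 3-spheres and balls.

**The other theorems of [4].** The same proof gives the three variants stated there.

- *Cobordisms $(M,\partial_-M,\partial_+M)$.* Let "spanning" mean joining $\partial_-M$ to $\partial_+M$, and in Lemma 2 take every bottom in $\partial_-M$. All the constructions and homeomorphisms above then respect the partition of the boundary.
- *Spheres and discs only.* Omit annuli from the definitions. Lemma 1 creates no annuli from spheres and discs, and in Lemma 2 the set $K$ is empty.
- *Spheres only.* Only the circle case of Lemma 1 is needed. Lemma 3 is replaced by the last paragraph of its proof, applied to $X$ itself. No boundary spheres are filled, so the root is unique up to 3-spheres alone.
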